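\documentclass[letterpaper,12pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title{The multiplicity of nonzero values in the $k$--generalized Fibonacci sequence with negative indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garc\'ia, G\'omez and Luca proved that the $k$--generalized Fibonacci sequence has exactly $k(k-1)/2$ zeros for $k\ge4$. We treat all the other values taken at negative indices, uniformly in $k$. For large even $k$, two terms can agree up to sign only inside an explicit initial block, which gives an exact formula for the multiplicity of every repeated value. For all large $k$, the values $1$ and $-1$ occur exactly $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$ times, and every other nonzero integer occurs $O_\eps(k^\eps)$ times.
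\end{abstract}

\emph{Key words and phrases:} $k$--generalized Fibonacci sequence, multiplicity of linear recurrences, determinant method.

\emph{Mathematics Subject Classification 2020}: 11B39, 11D45, 11J86

\section{Introduction}

The Fibonacci numbers are the case $k=2$ of a family of linear recurrence sequences with one member of each order. For $k\ge2$, the \emph{$k$--generalized Fibonacci sequence} is given by $F^{(k)}_{2-k}=\cdots=F^{(k)}_0=0$, $F^{(k)}_1=1$ and
\[
F^{(k)}_n=F^{(k)}_{n-1}+\cdots+F^{(k)}_{n-k}\qquad\text{for all } n\in\Z .
\]
Its characteristic polynomial is $\Psi_k(z)=z^k-z^{k-1}-\cdots-1$. The sequence is strictly increasing for $n\ge2$, so the question of how often it takes a given value concerns mainly the terms $H_n=H^{(k)}_n:=F^{(k)}_{-n}$ with $n\ge0$. These satisfy $H_0=\cdots=H_{k-2}=0$, $H_{k-1}=1$ and
\begin{equation}\label{rec}
H_n+H_{n-1}+\cdots+H_{n-k+1}=H_{n-k}\qquad\text{for all } n\ge k .
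\end{equation}
The \emph{multiplicity} of an integer $c$ is
\[
\mu_k(c):=\#\{n\ge0: H_n=c\}.
\]
Garc\'ia, G\'omez and Luca \cite{GGL} found binomial identities for $H_n$ and used them to prove that $\mu_k(0)=k(k-1)/2$ for $k\ge4$. Here we pass from the value $0$ to arbitrary values, with results that are uniform in both $c$ and $k$.

\section{The main results}

\subsection{Repeated terms of $H^{(k)}$}

For integers $j,s\ge0$, not both zero, put
\[
C(j,s):=2^{j-1}\,\frac{2s+j}{s+j}\binom{s+j}{j}.
\]
Then $(-1)^sC(j,s)$ is the coefficient of $X^j$ in the Chebyshev polynomial of the first kind of degree $j+2s$. For each $n\ge0$ there are unique integers $j,s$ with
\[
n+1=jk+s(k+1),\qquad 0\le j\le k .
\]
In these coordinates, the identities of \cite[Theorem 1]{GGL} become the single formula
\begin{equation}\label{id}
H_n=\sum_{0\le r\le s/k}(-1)^{s-rk}\,C\bigl(j+r(k+1),\,s-rk\bigr).
\end{equation}
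The sum is empty for the $k(k-1)/2$ indices with $s<0$, and it is one Chebyshev coefficient when $0\le s<k$. We call $n$ \emph{outer} if $s\ge k$. Every $n\ge 2k^2-1$ is outer. The formula for $\mu_k(0)$ says that $H_n\ne0$ for outer $n$.

The equation $|H_m|=|H_n|$ has previously been studied one order at a time. For the repeated values of the Tribonacci sequence, see \cite{BGKLT,BGL}. Peth\H{o} \cite{P} solved the equation for $k=4$ and treated it effectively for each even $k$; see also Peth\H{o} and Szalay \cite{PS}. Luca, Peth\H{o} and Szalay \cite{LPS} gave an effective bound for odd $k$, computed all solutions for odd $k\le99$, and explained certain coincidences which persist as $k$ grows. The zero--multiplicity of the $k$--generalized Lucas sequence is studied in \cite{MBP}. We prove the following.

\begin{theorem}\label{main}
There is an absolute constant $k_0$ such that the following holds for all $k\ge k_0$ and every outer index $n$.
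\begin{enumerate}
\item[$(i)$] We have $|H_n|>\exp\bigl(k/(200\log k)\bigr)$.
\item[$(ii)$] If $k$ is even, the only solution $m\ge0$ of $|H_m|=|H_n|$ is $m=n$.
\item[$(iii)$] If $k$ is odd, this equation has $O_\eps(k^\eps)$ solutions $m\ge 0$ for every $\eps>0$. If moreover $n\ge k^{20}$, the only solution is $m=n$.
\end{enumerate}
\end{theorem}

For large even $k$, item $(ii)$ confines all coincidences to indices below $2k^2$. This is optimal up to the factor $2$, since $|H_{k^2-2}|=|H_{k-1}|=1$.

\subsection{Multiplicities for $H^{(k)}$}

For $c\ne0$, let $r_k(c)$ be the number of pairs $(j,s)\neq(0,0)$ with $0\le j\le k$, $0\le s<k$ and $(-1)^sC(j,s)=c$.

\begin{corollary}\label{cor}
Let $k\ge k_0$ and let $c$ be a nonzero integer.
\begin{enumerate}
\item[$(a)$] The formula $\mu_k(c)=r_k(c)$ holds if $|c|\le\exp\bigl(k/(200\log k)\bigr)$. For even $k$, it also holds for every $c$ which occurs more than once.
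\item[$(b)$] We have $\mu_k(1)=\lceil k/2\rceil$ and $\mu_k(-1)=\lfloor k/2\rfloor$.
\item[$(c)$] If $|c|\ge2$, then $\mu_k(c)\le2\log_2k+4$ for even $k$, and $\mu_k(c)=O_\eps(k^\eps)$ for odd $k$.
\end{enumerate}
\end{corollary}

Thus, for all large $k$, the three largest multiplicities of $H^{(k)}$ are exactly $k(k-1)/2$, $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$.

We have not computed $k_0$. We expect item $(ii)$ of Theorem \ref{main} to hold for large odd $k$ too, but we do not prove this. Lemma \ref{key} shows that a counterexample requires cancellation by a factor $e^{\sqrt k}$ in \eqref{id}. For even $k$ there is no cancellation at all. For odd $k$ we cannot exclude it, and we count the possible solutions instead.

The idea of combining the $2$--adic valuations of the terms of \eqref{id} with linear forms in logarithms comes from \cite{GGL}, where earlier $2$--adic work of Young is also described. Our counting rests on the determinant method of Bombieri and Pila \cite{BP}.

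\section{Preliminary results}

Throughout, $k$ is large and $o(1)$ refers to $k\to\infty$. Implied constants are absolute, except that they may depend on $\eps$ and on parameters described as fixed. We write $\nu_2$ for the $2$--adic valuation and put
\[
q:=k+1,\qquad K:=\frac{k}{100\log k},\qquad G_N:=H_{N-1}\quad(N\ge1).
\]
Given $N=jk+sq$ with $0\le j\le k$, we call $N$ outer if $s\ge k$. We set $b_r:=C(j+rq,s-rk)$ for $0\le r\le s/k$, and $b_r:=0$ for other $r$. Primed letters refer to a second index $N'$.

\subsection{The coefficients $C(j,s)$}

We first recall why \eqref{id} holds. By \eqref{rec},
\[
\sum_{N\ge1}G_Nx^N=\frac{X-Y}{1-2X+Y}\qquad\text{with } X=x^k,\ Y=x^q,
\]
and the coefficient of $X^JY^S$ on the right is the integer $(-1)^SC(J,S)$. Summing over all solutions of $Jk+Sq=N$ gives \eqref{id}.

From the definition,
\begin{equation}\label{steps}
\begin{split}
\frac{C(J+1,S)}{C(J,S)}&=\frac{2(S+J)(2S+J+1)}{(J+1)(2S+J)},\\
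\frac{C(J,S+1)}{C(J,S)}&=\frac{(S+J)(2S+J+2)}{(S+1)(2S+J)}.
\end{split}
\end{equation}
So $C$ is strictly increasing in each variable when $J\ge1$, while $C(0,S)=1$. For $S\ge k$, let $R(J,S):=C(J+q,S-k)/C(J,S)$. Explicitly,
\begin{equation}\label{R}
R(J,S)=2^q\,\frac{2S+J-k+1}{2S+J}\cdot\frac{S+J}{J+q}\prod_{m=1}^k\frac{S-m+1}{J+m}.
\end{equation}

\begin{lemma}\label{coef}
\begin{enumerate}
\item[$(a)$] $R(J,S)$ is strictly increasing in $S$ and strictly decreasing in $J$.
\item[$(b)$] If $S\ge J+2k$, then $R(J,S)>1$.
\item[$(c)$] If $S\ge2k$, then $R(J+q,S-k)\le e^{-k^2/S}R(J,S)$.
\item[$(d)$] $J-1\le\nu_2(C(J,S))\le J+2\log_2(J+S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity in $S$ and item $(b)$ can be read off from \eqref{R}. Since $S\ge k$,
\[
\frac{R(J+1,S)}{R(J,S)}<\frac{2S+J-k+2}{2S+J-k+1}\cdot\frac{S+J+1}{S+J}\cdot\frac{J+1}{J+k+2}\le\frac{J+1}{J+k}<1 .
\]
By $(a)$ and \eqref{R}, $R(J+q,S-k)\le R(J,S-k)\le(1-k/S)^kR(J,S)$, which gives $(c)$. The lower bound in $(d)$ holds because $2^{1-J}C(J,S)=\binom{S+J}{J}+\binom{S+J-1}{J}$. The upper bound follows from $\nu_2\binom{S+J}{J}\le\log_2(S+J)$, a consequence of Kummer's theorem.
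\end{proof}

\subsection{The largest roots}

The polynomial $\Psi_k$ is irreducible, one of its roots lies in $(3/2,2)$, and the others lie in the open unit disk \cite{W}. The reciprocals $y$ of its roots are the solutions $y\ne1$ of $y^q=2y-1$. In particular $|y|\le1+O(1/k)$. The Binet formula of \cite{DD} reads
\[
G_N=\sum_y\lambda(y)y^N,\qquad \lambda(y):=\frac{y-1}{2ky-q}.
\]
All the $\lambda(y)$ are $O(1)$, because they are $O(1/k)$ for $|y|>1$ and their sum is $F_1^{(k)}=1$.

We now parametrize the roots near $-1$. Let $\phi(z):=\log(1+2e^z)$. For $|\omega|\le1/2$, the map $z\mapsto\omega+\phi(z)/q$ is a contraction of the closed unit disk. Its fixed point $\zeta(\omega)$ is analytic in $\omega$, is real for real $\omega$, and equals $\omega+\phi(\omega)/q+O(k^{-2})$. For complex $|x|\le k/20$ put
\[
Z(x):=\zeta(\pi\ii x/q),\qquad \Lambda(x):=\lambda(-e^{Z(x)})=\frac{1+e^{Z(x)}}{2ke^{Z(x)}+q}.
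\]
By Cauchy's estimates, for fixed $p\ge2$,
\begin{equation}\label{der}
Z^{(p)}(x)=(\pi\ii)^pq^{-p-1}\phi^{(p)}(\pi\ii x/q)+O(k^{-p-2}).
\end{equation}
Since $\phi''(0)=2/9$ and $\phi'''(0)=-2/27$, we obtain
\begin{equation}\label{Z}
Z(x)=a_0+\ii a_1x-a_2x^2+\ii a_3x^3+O(|x|^4k^{-5}),
\end{equation}
where the real numbers $a_0,a_1,a_2,a_3$ are, up to factors $1+O(1/k)$,
\[
\frac{\log3}{q},\qquad\frac{\pi}{q},\qquad\frac{\pi^2}{9q^3},\qquad\frac{\pi^3}{81q^4}.
\]
Likewise $\Lambda(0)\asymp1/k$ and
\begin{equation}\label{Lam}
\frac{\Lambda(x)}{\Lambda(0)}=1-\frac{\pi\ii x}{6q}+O\Bigl(\frac{1+|x|^2}{k^2}\Bigr).
\end{equation}
For integers $l$ write $Z(l)=\rho_l+\ii\theta_l$. Replacing $l$ by $-l$ conjugates both $Z(l)$ and $\Lambda(l)$. For fixed $l\ge0$, we have $\rho_l\asymp1/k$ and $\rho_l-\rho_{l+2}\asymp k^{-3}$. This polynomial gap takes the place of the exponentially small one from \cite{GGL2} that was used in \cite{GGL}.

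\begin{lemma}\label{binet}
If $0\le L\le\sqrt k$ and $L\equiv k\pmod2$, then for all $N\ge1$,
\[
(-1)^NG_N=\sum_{\substack{|l|<L\\ l\equiv k\ (\mathrm{mod}\ 2)}}\Lambda(l)e^{NZ(l)}+O(ke^{N\rho_L}).
\]
\end{lemma}

\begin{proof}
For $|z|\le1$, the number $-e^z$ is a root if and only if $qz-\phi(z)=\pi\ii l$ for an integer $l\equiv k\pmod2$. So the numbers $y_l:=-e^{Z(l)}$ with $l\equiv k \pmod 2$ are distinct roots. Suppose that a root $y$ satisfies $|y|>|y_L|$. Then $|2y-1|=|y|^q>|y_L|^q=3+o(1)$. As $|y|\le1+o(1)$, this forces $y=-1+o(1)$, so $y=y_l$ with $l=o(k)$. For real $x=o(k)$, the function $\re Z(x)$ is even, and it is strictly concave by \eqref{der}. Hence $|l|<L$.
\end{proof}

\subsection{Rational points near an analytic arc}

The next lemma is a variant of the method of \cite{BP}; compare Habegger \cite{Hab} for points near definable sets. We denote by $\|P\|$ the largest modulus of a coefficient of a polynomial $P$.

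\begin{lemma}\label{det}
Fix $\eps>0$, let $D:=\lceil64/\eps\rceil$, and let $k$ be large in terms of $\eps$. Let $F:\{|z|\le4\}\to\mathbb C^2$ be analytic with coordinates bounded by $k^4$. Suppose that $B\ge\log k$ and that
\[
\max_{|z|\le1}|P(F(z))|\ge e^{-B}\|P\|
\]
for all $P\in\mathbb C[X,Y]$ of degree at most $D$. Then $O(Bk^\eps)$ points of $\mathbb Q^2$ with a common denominator at most $k^4$ lie within $\delta:=\exp(-B\log^{3/2}k)$ of $F(\{|z|\le1\})$.
\end{lemma}

\begin{proof}
Attach to each point a parameter $|z|\le1$ with $F(z)$ within $\delta$ of it. Cover the unit disk by $O(k^\eps)$ disks of radius $k^{-\eps/2}$, and consider the points whose parameters lie in one of these.

There are $M=(D+1)(D+2)/2$ monomials of degree at most $D$. The determinant of their values at any $M$ of our points is either zero or at least $k^{-4DM}$ in absolute value. Replacing each point by the nearby $F(z)$ changes it by at most $k^{O(1)}\delta$. By Taylor expansion about the center of the small disk, the new determinant is $O(k^{4DM-\eps M(M-1)/4})$. Since $\eps(M-1)/4>8D$, the original determinant is zero. Hence all these points lie on one curve $P=0$ with $\deg P\le D$ and $\|P\|=1$.

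The function $g:=P\circ F$ is bounded by $k^{O(1)}$, and by $k^{O(1)}\delta$ at their parameters. Distinct points are at least $k^{-8}$ apart, so their parameters are at least $k^{-13}$ apart. If there are at least $m$ points, then Hermite's interpolation formula on the circle $|z|=4$ gives
\[
e^{-B}\le\max_{|z|\le1}|g(z)|\le k^{O(m)}\delta+k^{O(1)}(2/3)^m .
\]
This fails for $m=\lceil AB\rceil$ with a suitable constant $A$. So each small disk accounts for $O(B)$ points.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{An upper bound for $N$ in terms of $k$}

\begin{lemma}\label{baker}
If $N>k^{20}$, then $|G_N|>2^k$, and $|G_N|\ne|G_{N'}|$ for $1\le N'<N$.
\end{lemma}

\begin{proof}
Let $k$ be even. Lemma \ref{binet} gives $|G_N|=\Lambda(0)e^{Na_0}(1+O(k^{-2}))$ for $N\ge k^4$, so $|G_N|$ is strictly increasing in this range. The earlier terms are $O(ke^{k^4a_0})$. Both claims follow.

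Let $k$ be odd, and let $h$ be the absolute logarithmic height. We use the following case of Matveev's theorem \cite{Mat} (see \cite[Theorem 9.4]{BMS}). If $\gamma_1,\gamma_2$ have modulus $1$ and lie in a number field of degree at most $D$, if $M\ge2$, and if $\gamma_1\gamma_2^M\ne1$, then
\[
\log|\gamma_1\gamma_2^M-1|\ge-O\bigl(D^2\log(2D)\,(1+Dh(\gamma_1))(1+Dh(\gamma_2))\log M\bigr).
\]
Let $y=y_1$, so that $h(y)\ll1/k$. Take $0\ne\beta\in\mathbb Q(y)$ and an integer $M>5kh(\beta)+1$. Then $\beta y^M+\bar\beta\bar y^M\ne0$. Otherwise, an automorphism sending $y$ to its conjugate in $(1/2,2/3)$ would give $(3/2)^M\le e^{2kh(\beta)}$, which is false. Taking $\gamma_1=-\bar\beta/\beta$, $\gamma_2=\bar y/y$ and $D=k^2$, we get
\begin{equation}\label{lfl}
\log|\beta y^M+\bar\beta\bar y^M|\ge\log|\beta|+M\rho_1-O\bigl(k^7(\log k)(1+h(\beta))\log M\bigr).
\end{equation}

First take $\beta=\lambda(y)$, which has height $O(\log k)$, and $M=N$. Lemma \ref{binet} with $L=3$ gives $\log|G_N|\ge N\rho_1-k^8\log N>k$.

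Suppose now that $G_N=\pm G_{N'}$. Since $|G_{N'}|\ll ke^{N'\rho_1}$, we have $d:=N-N'\ll k^9\log N$. Take $\beta=\lambda(y)(y^d\mp1)$ and $M=N'$. Then $|\beta|\gg k^{-2}$ and $h(\beta)\ll k^8\log N$, so \eqref{lfl} applies. On the other hand, Lemma \ref{binet} gives $|\beta y^M+\bar\beta\bar y^M|\ll ke^{N\rho_3}$. Hence $N(\rho_1-\rho_3)\ll k^{16}\log^2N$. Thus $N\ll k^{19}\log^2N$, which is false for $N>k^{20}$.
\end{proof}

This proves the last assertion of item $(iii)$. From now on all indices may be assumed to be at most $k^{20}$. Every term $C(J,S)$ of \eqref{id} then has $J+S\le k^{19}$.

\subsection{Item $(i)$}

Put $T_r:=\sum_{m\ge r}(-1)^{(m-r)k}b_m$, so that $G_N=(-1)^sT_0$ and $T_0=b_0+(-1)^kT_1$. By Lemma \ref{coef}$(d)$, for $0\le r\le s/k$ we have $\nu_2(b_r)=j+rq+O(\log k)$, and therefore
\begin{equation}\label{tail}
T_r=b_r(1+\epsilon_r)\qquad\text{with }\epsilon_r\in\mathbb Q,\quad\nu_2(\epsilon_r)\ge0.9k .
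\end{equation}
In particular these $T_r$ are nonzero, and
\begin{equation}\label{val}
j-1\le\nu_2(G_N)\le j+O(\log k)\qquad\text{if } s\ge0 .
\end{equation}

Let $N$ be outer. If $j>K$, then $|G_N|\ge2^{K-1}$ by \eqref{val}. If $j\le K$, then $b_0\le(2s+2j)^j\le k^{20j}\le e^{k/5}$, while $T_1$ is a nonzero multiple of $2^k$. So
\begin{equation}\label{smallj}
|G_N|\ge2^{k-1}\qquad\text{if $N$ is outer and } j\le K .
\end{equation}
In both cases $|G_N|>e^{K/2}$, which proves item $(i)$.

\subsection{Repetition forces cancellation}

\begin{lemma}\label{key}
Suppose that $N>N'$, that $|G_N|=|G_{N'}|$, and that at least one of $N,N'$ is outer. Then
\[
N-N'\gg\frac{k^2}{\log k}\qquad\text{and}\qquad 0<|G_N|\le e^{-\sqrt k}\max_rb_r .
\]
\end{lemma}

\begin{proof}
The common value is nonzero by item $(i)$. So $s,s'\ge0$, and \eqref{val} gives $|j-j'|\ll\log k$.

We first show that $|s-s'|>K$. Suppose not. In our range, the numerators and denominators in \eqref{steps} are at most $k^{40}$. So, whenever $b_rb_r'\ne0$, we can write $b_r/b_r'=u/v$ with positive integers
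\[
u,v\le k^{40(K+O(\log k))}<2^{0.8k}.
\]
If also $T_r=\pm T_r'$, then \eqref{tail} gives $\nu_2(u\mp v)\ge0.9k$, and so $u\mp v=0$. Thus the sign is $+$ and $b_r=b_r'$.

Applying this with $r=0$, we get $b_0=b_0'$ and $T_0=T_0'$, hence $T_1=T_1'$. One of these is nonzero, so both indices are outer. Applying it with $r=1$, we get $b_1=b_1'$. Since $C$ is strictly increasing in both variables for $J\ge1$, the differences $j-j'$ and $s-s'$ are nonzero and have opposite signs. But $R(j,s)=b_1/b_0=R(j',s')$, contradicting Lemma \ref{coef}$(a)$.

Since $N-N'=(j-j')k+(s-s')q$ is positive, we conclude that $s-s'>K$. So $N$ is outer and $N-N'\gg k^2/\log k$.

Let $b_r'=C(J',S')$ be the largest term of $G_{N'}$. Then $|G_N|\le k^{20}b_r'$, and $S'<J'+2k$ by Lemma \ref{coef}$(b)$. We claim that $J:=j+rq$ exceeds $K$. Otherwise $r=0$ and $j\le K$, and $|G_N|\le k^{20+20j'}<2^{k-1}$ contradicts \eqref{smallj}. Hence, for $S'\le S<S'+\lceil K\rceil$, formula \eqref{steps} gives
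\[
\frac{C(J,S+1)}{C(J,S)}\ge1+\frac{J-1}{S+1}\ge1+\frac{J-1}{J+3k}\ge1+\frac1{400\log k}.
\]
It also gives $C(J,S')\ge k^{-O(\log k)}C(J',S')$. Therefore
\[
b_r=C(J,S'+s-s')\ge\Bigl(1+\frac1{400\log k}\Bigr)^Kk^{-O(\log k)}\,b_r'\ge e^{\sqrt k}|G_N|.\qedhere
\]
\end{proof}

\subsection{Case $k$ even}

All terms of \eqref{id} have the same sign, so $|G_N|\ge\max_rb_r$. Item $(ii)$ now follows from Lemma \ref{key}.

\subsection{Case $k$ odd}

Fix $\eps>0$. By Lemma \ref{baker}, we may assume that $k$ is large in terms of $\eps$. Let $c:=|H_n|$, which is at least $2$ by item $(i)$.

The solutions of $|G_N|=c$ which are not outer satisfy $C(j,s)=c$ with $j\ge1$ and $j+s<2k$. Here $j$ determines $s$. So Lemma \ref{coef}$(d)$ bounds their number by
\begin{equation}\label{inner}
r_k(c)+r_k(-c)\le2\log_2k+4 .
\end{equation}
This inequality holds for every $c\ge2$ and for both parities of $k$.

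By Lemma \ref{key}, the outer solutions are $\gg k^2/\log k$ apart, so $O(\log^3k)$ of them lie below $k^2\log^2k$. Discard these and the smallest remaining one, and let $\mathcal S$ be the set that is left. Each $N\in\mathcal S$ is preceded by a solution $N'$, for which $c\ll ke^{N'\rho_1}$. So Lemma \ref{key} gives
\begin{equation}\label{cancel}
c\le e^{-\sqrt k}\max_rb_r\qquad\text{and}\qquad c\le e^{N\rho_1-\sqrt k}\qquad\text{for } N\in\mathcal S .
\end{equation}
As $\eps$ is arbitrary, it suffices to prove that $\#\mathcal S\ll k^\eps\log^{20}k$. We distinguish three ranges.

\subsubsection{The range $N\le k^3/\log^3k$}

Put $\sigma:=\exp(-\log^3k)$ and let $N\in\mathcal S$ lie in this range. By Lemma \ref{coef}$(c)$, $b_{r-1}b_{r+1}\le\sigma b_r^2$ for all $r$. Let $b_r$ be the largest term. One of its neighbors is at most $\sqrt\sigma\,b_r$, and all terms at distance two or more are at most $\sigma b_r$. There are at most $k$ terms and their signs alternate. So \eqref{cancel} forces the other neighbor to be $(1+O(\sqrt\sigma))b_r$. Thus $N=Jk+Sq$ for some $J\ge0$ and $S\ge k$ with
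\[
\log R(J,S)\ll\sqrt\sigma .
\]
The $k$ factors of the product in \eqref{R} then have geometric mean $1/2+o(1)$. Hence $J\le(2+o(1))S$ and $S-k\le(1/2+o(1))(J+k)$. Since $J+S\gg k\log^2k$, the point
\[
(u,w):=(k/S,\,J/S)
\]
equals $(0,2)+o(1)$. It has denominator $S\le k^2$, and it determines $N$.

In these variables, $k^{-1}\log R(J,S)$ equals
\begin{align*}
\Xi_k(u,w):={}&\log2+\frac1k\sum_{m=1}^k\log\frac{1-(m-1)u/k}{w+mu/k}\\
&+\frac1k\log\frac{2(2+w-u+u/k)(1+w)}{(2+w)(w+u+u/k)}.
\end{align*}
On a fixed complex neighborhood of $(0,2)$, the functions $\Xi_k$ are analytic and converge uniformly to
\[
\Xi(u,w):=\log2+\int_0^1\log\frac{1-\xi u}{w+\xi u}\,d\xi .
\]
We have $\Xi(0,2)=0$ and $\partial_w\Xi(0,2)=-1/2$. So near $(0,2)$ the equations $\Xi_k=0$ and $\Xi=0$ define analytic functions $w_k(u)$ and $w(u)$ on a fixed disk $|u|\le4u_0$, and $w_k\to w$ uniformly. Our point is within $O(\sqrt\sigma)$ of $(u,w_k(u))$.

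The function $w=w(u)$ is not algebraic. Indeed, evaluating the integral gives
\[
w\log w-(w+u)\log(w+u)-(1-u)\log(1-u)+u\log2=0 .
\]
If $w$ were algebraic, we could continue this identity to a punctured neighborhood of $u=1$. Let $m\ge1$ be the least number of turns around $u=1$ that brings $w$ back to itself. Comparing the identity before and after these turns gives $aw-b(w+u)-m(1-u)=0$ identically, for some integers $a,b$. At $(u,w)=(0,2)$ this reads $2(a-b)=m$. So $a\ne b$ and $w$ is a polynomial. But then $m=1$, contradicting $2(a-b)=m$.

By compactness of the set of $P$ with $\deg P\le D$ and $\|P\|=1$, it follows that $\max_{|u|\le u_0}|P(u,w_k(u))|\gg\|P\|$ for large $k$. Lemma \ref{det}, with $F(z)=(u_0z,w_k(u_0z))$ and $B=\log k$, shows that this range contains $O(k^\eps\log k)$ elements of $\mathcal S$.

\subsubsection{The range $k^3/\log^3k<N<k^3\log^3k$}

Here $G_N$ is governed by a theta function. Let $L$ be an even integer with $L\sim k^{1/50}$, let $\chi(l):=\sin(\pi l/2)$, and put
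\[
\Omega:=\{\tau\in\mathbb C:\ \log^{-4}k\le|\tau|\le\log^4k,\ |\arg\tau|\le1/2\}.
\]
For $\tau\in\Omega$ and $g$ analytic on $|x|\le2L$, define
\[
\Theta_v[g]:=\sum_{|l|<L}\chi(l)e^{-\tau l^2+\ii lv}g(l),\qquad
\vartheta(v):=\sum_{l\in\Z}\chi(l)e^{-\tau l^2+\ii lv}.
\]

\begin{lemma}\label{theta}
Let $\tau\in\Omega$, $-\pi/2\le v\le\pi/2$ and $u:=\pi/2-|v|$. Put $W:=|e^{-\tau}|$ if $|\tau|\ge1$, and $W:=|\tau^{-1/2}e^{-u^2/(4\tau)}|$ otherwise. Then $W\ge\exp(-\log^4k)$, and
\[
|\vartheta(v)|\gg|v|W,\qquad|\Theta_v[g]|\ll W\max_{|x|\le2L}|g(x)| .
\]
\end{lemma}

\begin{proof}
The bound for $W$ is clear. Note that $\cos(1/2)>0.87$.

Let $|\tau|\ge1$. The upper bound is immediate. For the lower bound, write $\vartheta(v)=2\ii\sum_{l>0}\chi(l)e^{-\tau l^2}\sin lv$. Since $|\sin lv|\le l|\sin v|$, the terms with $l\ge3$ add up to at most half the size of the first.

Let $|\tau|<1$. Poisson summation gives
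\[
|\vartheta(v)|=\frac12\Bigl|\frac\pi\tau\Bigr|^{1/2}\,\Bigl|\sum_{r\ge0}(-1)^re^{-(u+\pi r)^2/(4\tau)}\bigl(1-e^{-(2r+1)\pi|v|/(2\tau)}\bigr)\Bigr| .
\]
In modulus, the $r$th term is at most $(2r+1)e^{-2r^2}$ times the term $r=0$, and $\sum_{r\ge1}(2r+1)e^{-2r^2}<1/2$. As $|1-e^{-\pi|v|/(2\tau)}|\gg|v|$, the lower bound follows.

By the residue theorem,
\[
\Theta_v[g]=\frac{\ii}{4}\oint\frac{e^{-\tau x^2+\ii vx}g(x)}{\cos(\pi x/2)}\,dx ,
\]
taken over the rectangle with vertices $\pm L\pm\ii Y$, where $Y:=1+\re(u/(2\tau))$. On the top side, the integrand is $O(\max|g|)$ times
\[
|e^{-\tau x^2+\ii ux}|=|e^{-u^2/(4\tau)}|\cdot|e^{-\tau(x-\ii u/(2\tau))^2}| .
\]
There $x-\ii u/(2\tau)$ has imaginary part $1$, so the last factor has integral $O(|\tau|^{-1/2})$. The bottom side is treated in the same way after replacing $x$ by $-x$. On the vertical sides $\re(\tau x^2)\ge|\tau|L^2/2$, so they contribute $O(e^{-L}\max|g|)$.
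\end{proof}

Define
\[
g_\tau(x):=\frac{\Lambda(x)}{\Lambda(0)}\exp\Bigl(\frac{\tau}{a_2}\bigl(Z(x)-a_0-\ii a_1x+a_2x^2\bigr)\Bigr),\qquad\Phi(\tau,v):=\Theta_v[g_\tau].
\]
By \eqref{Z} and \eqref{Lam}, for $\tau\in\Omega$ and $|x|\le2L$,
\begin{equation}\label{g}
g_\tau(x)=1+\frac{\pi\ii}{q}\Bigl(\frac{\tau x^3}{9}-\frac x6\Bigr)+O(k^{-3/2})=1+O(k^{-0.9}).
\end{equation}
Let $N\in\mathcal S$ lie in our range. Write $\tau=Na_2$ and $Na_1=\pi(t+\frac12)+v$, with $t\in\Z$ and $|v|\le\pi/2$. For odd $l$ we have $e^{\ii Na_1l}=(-1)^t\ii\chi(l)e^{\ii lv}$. So Lemma \ref{binet}, with $L+1$ in place of $L$, gives
\[
c=\Lambda(0)e^{Na_0}\bigl(|\Phi(\tau,v)|+O(e^{-L})\bigr).
\]
As $\rho_1\le a_0$, it follows from \eqref{cancel} that $\Phi(\tau,v)\ll e^{-L}$. By Lemma \ref{theta} and \eqref{g}, $\Phi(\tau,v)=\vartheta(v)+O(k^{-0.9}W)$, and therefore $v\ll k^{-0.9}$.

Next we locate the zeros of $\Phi$. Letting $v\to0$ in Lemma \ref{theta}, we find that $|\vartheta'(0)|\gg\exp(-\log^4k)$ and $\Theta_0[g]\ll|\vartheta'(0)|\max|g|$. Also $\Theta_0[1]=0$ and $\Theta_0[\ii x]=\vartheta'(0)+O(e^{-L})$. Thus, for all $\tau\in\Omega$ and all complex $|v|\le k^{-1/2}$,
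\[
\Phi(\tau,v)=\Theta_0[e^{\ii vx}g_\tau]=\vartheta'(0)\bigl(v+O(k^{-0.9})\bigr).
\]
By Rouch\'e's theorem, $\Phi(\tau,\cdot)$ has exactly one zero $V(\tau)$ in this disk. It is simple, hence analytic in $\tau$, and it is $O(k^{-0.9})$. The minimum modulus principle gives $|\Phi(\tau,v)|\gg|\vartheta'(0)|\,|v-V(\tau)|$ in the disk. Consequently, the integer point $(N,t)$ is within $e^{-L/2}$ of
\[
F(\tau):=\Bigl(\frac{\tau}{a_2},\ \frac{a_1\tau}{\pi a_2}-\frac12-\frac{V(\tau)}{\pi}\Bigr).
\]

It remains to check the hypothesis of Lemma \ref{det}. Inserting \eqref{g} and $e^{\ii Vx}=1+\ii Vx+O(k^{-3/2})$ into $\Theta_0[e^{\ii Vx}g_\tau]=0$, we see that $qV(\tau)$ converges, uniformly for $|\log\tau|\le1/8$, to
\[
V_\infty(\tau):=\frac\pi6-\frac{\pi\tau}9\cdot\frac{\sum_{l>0}\chi(l)l^3e^{-\tau l^2}}{\sum_{l>0}\chi(l)le^{-\tau l^2}} .
\]
This function is not algebraic, because $V_\infty(\tau)-\pi/6+\pi\tau/9\sim(8\pi/3)\tau e^{-8\tau}$ as $\tau\to+\infty$. Now $F(\tau)$ is the image of $(\tau,qV(\tau))$ under an affine map which, together with its inverse, has coefficients bounded by $k^{O(1)}$. So compactness gives
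\[
\max_{|\log\tau|\le1/8}|P(F(\tau))|\ge k^{-O(1)}\qquad\text{if }\deg P\le D,\ \|P\|=1 .
\]

For integers $|m|\le25\log\log k$, put $F_m(z):=F(e^{(m+z)/8})$ for $|z|\le4$, and let $M_m:=k^{-5D}\max_{|z|\le1}|P(F_m(z))|$. Since $|P\circ F|\le k^{5D}$ on $\Omega$, Hadamard's three circles theorem with radii $1,2,4$ gives $M_{m\pm1}\ge M_m^2$. Hence
\[
M_m\ge\exp\bigl(-O(2^{|m|}\log k)\bigr)\ge\exp(-\log^{19}k).
\]
So Lemma \ref{det} applies to each $F_m$ with $B=\log^{19}k$. Every $\tau=Na_2$ in our range has the form $e^{(m+z)/8}$ with such an $m$ and $|z|\le1$. This range therefore contains $O(k^\eps\log^{20}k)$ elements of $\mathcal S$.

\subsubsection{The range $N\ge k^3\log^3k$}

Put $\Delta:=k^3\log^3k$ and $\mathcal S':=\mathcal S\cap[\Delta,k^{20}]$. Call a quantity \emph{negligible} if it is $O(k^{-A})$ for every fixed $A$. For fixed odd $l\ge1$ and $N\in\mathcal S'$, Lemma \ref{binet} gives
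\begin{equation}\label{modes}
\pm c=\sum_{m=1,3,\ldots,l}A_m\gamma_m(N)e^{N\rho_m}+O(ke^{N\rho_{l+2}}),
\end{equation}
where $A_m:=2|\Lambda(m)|\asymp1/k$, $\gamma_m(N):=\cos(N\theta_m+\varphi_m)$ and $\varphi_m:=\arg\Lambda(m)$.

Suppose that $\gamma_m$ is negligible on a set $\mathcal T\subseteq\mathcal S'$. On $\mathcal T$ we can then write
\begin{equation}\label{phase}
N\theta_m+\varphi_m=\pi\bigl(t_N+\tfrac12\bigr)+\eta(N),
\end{equation}
with $t_N\in\Z$ and $\eta(N)$ negligible. Any three of the integer points $(N,t_N)$ span a triangle of negligible area, so they are collinear. Thus $\eta$ agrees on $\mathcal T$ with an affine function. In particular, for $N,N_1,N_2\in\mathcal T$ with $N_1\ne N_2$,
\begin{equation}\label{aff}
|\eta(N)|\le2k^{20}\max\{|\eta(N_1)|,|\eta(N_2)|\}.
\end{equation}

\begin{lemma}\label{short}
An interval of length $k^3$ contains at most six elements of $\mathcal S'$.
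\end{lemma}

\begin{proof}
Suppose that it contains $N_0<\cdots<N_6$. By \eqref{cancel} and \eqref{modes}, $\gamma_1$ is negligible at these points, so \eqref{phase} holds with $m=1$. Put
\[
\delta:=\rho_1-\rho_3,\qquad\kappa:=\theta_3-3\theta_1,\qquad f(N):=e^{-\delta N}\sin(\kappa N+\varphi_3-3\varphi_1).
\]
By \eqref{Z}, $\delta\asymp k^{-3}$ and $\kappa\asymp k^{-4}$. From \eqref{phase},
\[
\gamma_1(N)=-(-1)^{t_N}\sin\eta(N),\qquad\gamma_3(N)=(-1)^{t_N}\sin\bigl(\kappa N+\varphi_3-3\varphi_1+3\eta(N)\bigr).
\]
Let $Q:=e^{-\delta N_0}+\max_a|\eta(N_a)|$, and write $\approx$ for equality up to a negligible multiple of $Q$. Then \eqref{modes} with $l=3$ becomes
\[
\pm ce^{-N_a\rho_1}\approx A_3f(N_a)-A_1\eta(N_a)\qquad(0\le a\le6).
\]
For $a=0$ this shows that $ce^{-N_0\rho_1}\ll Q$. For $a\ge1$ we have $(N_a-N_0)\rho_1\gg k/\log k$, and so
\[
A_3f(N_a)\approx A_1\eta(N_a)\qquad(1\le a\le6).
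\]
Together with \eqref{aff}, this gives $Q\le k^{O(1)}e^{-\delta N_0}$.

Take second divided differences at $N_1,N_2,N_3$ and at $N_4,N_5,N_6$. They annihilate $\eta$. By the mean value theorem, $e^{\delta N_0}f''$ is negligible at two real points $\xi,\xi'$ with $1\le\xi'-\xi\le k^3$. But $f''(x)=(\delta^2+\kappa^2)e^{-\delta x}\sin(\kappa x+\psi)$ for some real $\psi$. So $\kappa(\xi'-\xi)$ is at negligible distance from $\pi\Z$. This is impossible, because $k^{-4}\ll\kappa(\xi'-\xi)\ll k^{-1}$.
\end{proof}

\begin{lemma}\label{long}
If the elements of $\mathcal T\subseteq\mathcal S'$ are at least $\Delta$ apart, then $\#\mathcal T=O(1)$.
\end{lemma}

\begin{proof}
The function $\phi'(z)+\phi'(-z)$ has poles, so it is not a polynomial. We may therefore fix an odd $p\ge21$ with $\phi^{(p)}(0)\ne0$. We show by induction on $l=1,3,\ldots,2p+1$ that, after $O(1)$ elements are deleted from $\mathcal T$, all of $\gamma_1,\gamma_3,\ldots,\gamma_l$ are negligible on $\mathcal T$.

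Assume this for the odd $m<l$, and let $\Gamma_m:=\max_{\mathcal T}|\gamma_m|$. By \eqref{aff}, after deleting at most one element for each $m$, we have $k^{-21}\Gamma_m\le|\gamma_m(N)|\le\Gamma_m$ on $\mathcal T$. Consider the quantities
\[
c,\qquad e^{N\rho_l},\qquad\Gamma_me^{N\rho_m}\quad(m<l,\ \Gamma_m\ne0).
\]
Their logarithms are affine functions of $N$ whose slopes differ by $\gg k^{-3}$. So any two of them are within a factor $\exp(\log^2k)$ of each other for at most one $N\in\mathcal T$. Delete these $N$ as well.

For each remaining $N$, all but the largest of these quantities are negligible multiples of the largest, and so is the error term in \eqref{modes}. If the largest were $c$ or some $\Gamma_me^{N\rho_m}$, the corresponding term of \eqref{modes} could not be cancelled by the others. So the largest is $e^{N\rho_l}$, and \eqref{modes} shows that $\gamma_l(N)$ is negligible. This completes the induction.

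Suppose that two elements survive, at distance $d$, so that $1\le d\le k^{20}$. Then each of $d\theta_1,d\theta_3,\ldots,d\theta_{2p+1}$ is at negligible distance from $\pi\Z$. Hence so is $d\theta$, where
\[
\theta:=\sum_{r=0}^p(-1)^{p-r}\binom pr\theta_{2r+1}=\pm(2\pi)^p\phi^{(p)}(0)q^{-p-1}+O(k^{-p-2})
\]
by \eqref{der}. But $k^{-p-1}\ll|d\theta|\ll k^{-2}$, a contradiction.
\end{proof}

By Lemma \ref{long}, $\mathcal S'$ is covered by $O(1)$ intervals of length $2\Delta$. By Lemma \ref{short}, $\#\mathcal S'\ll\log^3k$. The three ranges together give $\#\mathcal S\ll k^\eps\log^{20}k$, and Theorem \ref{main} is proved.

\section{Proof of Corollary \ref{cor}}

By \eqref{id}, $r_k(c)$ counts the solutions of $H_n=c$ which are not outer. Under either hypothesis of $(a)$ there is no outer solution, by items $(i)$ and $(ii)$ of Theorem \ref{main}. This proves $(a)$.

The pairs with $C(j,s)=1$ and $s<k$ are $(1,0)$ and $(0,s)$ for $1\le s\le k-1$. Sorting them by the parity of $s$ gives $(b)$.

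Finally, $(c)$ follows from \eqref{inner}, together with $(a)$ when $k$ is even and item $(iii)$ of Theorem \ref{main} when $k$ is odd.

\begin{thebibliography}{99}

\bibitem{BP} E. Bombieri and J. Pila, The number of integral points on arcs and ovals, \emph{Duke Math. J.} \textbf{59} (1989), 337--357.

\bibitem{BGKLT} E. F. Bravo, C. A. G\'omez, B. Kafle, F. Luca and A. Togb\'e, On a conjecture concerning the multiplicity of the Tribonacci sequence, \emph{Colloq. Math.} \textbf{159} (2020).

\bibitem{BGL} E. F. Bravo, C. A. G\'omez and F. Luca, Total multiplicity of the Tribonacci sequence, \emph{Colloq. Math.} \textbf{159} (2020).

\bibitem{BMS} Y. Bugeaud, M. Mignotte and S. Siksek, Classical and modular approaches to exponential Diophantine equations I. Fibonacci and Lucas perfect powers, \emph{Ann. of Math.} \textbf{163} (2006), 969--1018.

\bibitem{DD} G. P. B. Dresden and Z. Du, A simplified Binet formula for $k$--generalized Fibonacci numbers, \emph{J. Integer Seq.} \textbf{17} (2014), Article 14.4.7.

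\bibitem{GGL} J. Garc\'ia, C. A. G\'omez and F. Luca, Identities for the $k$--generalized Fibonacci sequence with negative indices and its zero--multiplicity, arXiv:2211.00248.

\bibitem{GGL2} J. Garc\'ia, C. A. G\'omez and F. Luca, On the separation of the roots of the generalized Fibonacci polynomial, arXiv:2210.16717.

\bibitem{Hab} P. Habegger, Diophantine approximations on definable sets, \emph{Selecta Math.} \textbf{24} (2018), 1633--1675.

\bibitem{LPS} F. Luca, A. Peth\H{o} and L. Szalay, Duplications in the $k$--generalized Fibonacci sequences, \emph{New York J. Math.} \textbf{27} (2021), 1115--1133.

\bibitem{Mat} E. M. Matveev, An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers II, \emph{Izv. Math.} \textbf{64} (2000), 1217--1269.

\bibitem{MBP} M. Mohapatra, P. K. Bhoi and G. K. Panda, Resolution of the Skolem problem for $k$--generalized Lucas sequences, arXiv:2603.07172.

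\bibitem{P} A. Peth\H{o}, On the $k$--generalized Fibonacci numbers with negative indices, arXiv:2008.10899.

\bibitem{PS} A. Peth\H{o} and L. Szalay, Upper bound on the solution to $F_n^{(2k)}=\pm F_m^{(2k)}$ with negative subscripts, preprint.

\bibitem{W} D. A. Wolfram, Solving generalized Fibonacci recurrences, \emph{Fibonacci Quart.} \textbf{36} (1998), 129--145.

\end{thebibliography}
\end{document}
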